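\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\newcommand{\zdic}{z_{\mathrm{dic}}}
\newcommand{\zrel}{z_{\mathrm{rel}}}
\newcommand{\zord}{z_{\mathrm{ord}}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{The Lempel--Ziv Factorization Is an Optimal Approximation\\ for Dictionaries, Document Orders, and Collage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Lempel--Ziv (LZ) factorization of a string can shrink by a logarithmic factor when a dictionary is placed in front of the string, even if the dictionary is paid for.
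Reordering the documents of a collection, or using a grammar with truncation (a collage system), can give the same saving.
Shibata and Fujie recently showed that these savings exist.
We ask whether they can be found efficiently.

Let $\rho$ be the compression ratio of the LZ factorization, which is about $n/(z\log z)$ for a binary string of length $n$ with $z$ phrases.
The plain LZ factorization approximates the best dictionary, the best compressed reference for relative LZ, and the smallest collage system within a factor of $O(\log\rho)$.
We prove that this guarantee is optimal.
Assuming the Unique Games Conjecture and $\mathsf{NP}\neq\mathsf{ZPP}$, for every sufficiently large constant $\rho$, every polynomial-time algorithm for these problems has approximation ratio $\Omega(\log\rho)$, even on binary strings.
The same lower bound holds for finding the best order of a collection.
All the bounds follow from one gap theorem: it is hard to distinguish collections that compress well after a mere reordering from collections for which every collage system is $\Omega(\log\rho)$ times larger.
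\end{abstract}

\section{Introduction}

Collections of genomes, software releases, and web pages consist largely of material that also occurs elsewhere in the collection.
The standard way to remove this redundancy is the \emph{Lempel--Ziv (LZ) factorization}~\cite{ZL77}, which cuts a string $T$ into phrases and replaces each phrase by a pointer to an earlier occurrence.
Its size $z(T)$ is easy to compute, and no factorization with pointers to the left has fewer phrases.

This optimality depends on the order in which the compressor sees the data.
Shibata and Fujie~\cite{SF26} constructed strings $S$ and $T$ of total length $n$ for which $z(T)$ exceeds $z(ST)$ by a factor of $\Omega(\log n)$.
Their two strings consist of the same blocks in different orders, and $T$ also has a collage system that is $\Omega(\log n)$ times smaller than its LZ factorization.
The factorization can therefore miss an unbounded saving that is available to an ordinary LZ decoder.
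We study three questions about recovering this saving.

The first question is how to choose a \emph{dictionary}.
Given $T$, we want a string $S$ that minimizes $z(ST)$.
A closely related task is to choose the reference of a relative LZ factorization~\cite{KPZ10} when the reference is itself stored in compressed form.

The second question is how to choose the \emph{order of documents}.
An archiver that concatenates files before compressing them may arrange them freely, and this choice has a large effect in practice~\cite{FM10}.

The third question is how to find a small \emph{collage system}~\cite{KMSTSA03}, that is, a grammar that may also take powers and substrings.
Collage systems were introduced as a common generalization of grammar-based and LZ-type compressors.

In each case, one can decline to optimize and output the plain LZ factorization.
The loss is then at most logarithmic in the compression ratio.
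It was open whether a polynomial-time algorithm can do asymptotically better, and even a constant-factor approximation had not been excluded.

\paragraph*{Our Contributions}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
Choice & Objective & Plain LZ & Lower Bound \\
 & & (Theorem~\ref{thm:upper}) & (Theorem~\ref{thm:main}) \\
\hline
Dictionary & $\zdic(T)=\min_S z(ST)$ & $O(\log\rho)$ & $\Omega(\log\rho)$ \\
Reference & $\zrel(T)=\min_S\{z(S)+z(T\mid S)\}$ & $O(\log\rho)$ & $\Omega(\log\rho)$ \\
Document order & $\zord(\calD)$ & $O(\log\rho)$ & $\Omega(\log\rho)$ \\
Collage system & $c(T)$ & $O(\log\rho)$ & $\Omega(\log\rho)$ \\
\hline
\end{tabular}
\caption{Approximation ratios on inputs of compression ratio at most $\rho$.
The lower bounds assume the Unique Games Conjecture and $\mathsf{NP}\neq\mathsf{ZPP}$.
Both bounds in the third row concern collections for which $\zord$ is at least the number of documents.}
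\label{tab:results}
\end{table}

For a string $T$ of length $n$ over an alphabet of size $\sigma\geq2$, with $z=z(T)$, we define the \emph{compression ratio}
\[
\rho(T)=2+\frac{n}{z\,(1+\log_\sigma z)}.
\]
The fraction is the number of input bits divided by $z\lg(\sigma z)$.
We determine the approximability of the three problems as a function of $\rho$; see Table~\ref{tab:results}.

\begin{enumerate}
\item \textbf{A gap between reordering and all collage systems.}
For every constant $G$, we give a randomized polynomial-time map from directed graphs to collections of $N$ binary documents with $\log\rho\in O(G)$.
If the graph is almost acyclic, some order of the documents has $O(N)$ LZ phrases.
If it is far from acyclic, every collage system whose output contains the documents has $\Omega(GN)$ rules.
This reduction is unconditional.

\item \textbf{Optimality of the LZ factorization.}
Under the Unique Games Conjecture (UGC), all four objectives in Table~\ref{tab:results} are hard to approximate within $\kappa\lg\rho$, where $\kappa>0$ is an absolute constant.
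In particular, none of them has a constant-factor approximation.
The hardness already applies to estimating the optimal value.
\end{enumerate}

We use the UGC only through the hardness of the maximum acyclic subgraph problem~\cite{GHMRC11}.
A proof of the conjecture was announced in September 2026~\cite{OpenAI26}.
Given that result, our lower bounds need only $\mathsf{NP}\neq\mathsf{ZPP}$.

Our bounds are tight in terms of $\rho$, which is an arbitrarily large constant.
We do not prove $\Omega(\log n)$ hardness, and the best ratio as a function of $n$ alone remains open.
The constant $\kappa$ is extremely small, and we have not tried to improve it.

\subsection*{Related Works}

Charikar et al.~\cite{CLLPPSS05} and Rytter~\cite{Rytter03} approximate the smallest grammar within a logarithmic factor by converting the LZ factorization into a grammar.
Charikar et al.\ also prove hardness for a constant factor slightly above one.
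Kempa and Prezza~\cite{KP18} prove APX-hardness for string attractors.
As the recent account of Shibata and Bannai~\cite{SB26} shows, a gap between constant hardness and logarithmic approximation is typical of this area.
Stronger hardness is known for tokenization with a fixed budget on the vocabulary~\cite{KWKP26}, where the objective does not include the size of the dictionary.
We know of no earlier matching superconstant bounds for minimizing the total size of an LZ-type or grammar-type representation.

For collage systems, Navarro et al.~\cite{NOP21} proved $c\in O(z)$.
Migita et al.~\cite{MUI25} showed that requiring every nonterminal to derive a substring of the text changes the minimum size by only a constant factor, and that the restricted minimum is NP-hard to compute.
Shibata and Fujie~\cite{SF26} proved that the worst-case ratio $z/c$ is $\Theta(\log n)$, and their conversions show that $c$, $\zdic$, and $\zrel$ agree up to constant factors.
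Their lower bound concerns one algorithm, whereas ours concerns all polynomial-time algorithms.
Buchsbaum et al.~\cite{BFG03} studied the ordering of strings before compression and obtained MAX-SNP-hardness results.

Our proof borrows several ideas.
Aligned strings in which each letter determines its column are used in~\cite{SF26}.
Bille et al.~\cite{BGJLTZ26} obtain a logarithmic lower bound for LZ-End by charging phrases to the nodes of a tree over the columns, and they transfer it to binary strings with a synchronizing code.
We adapt both devices to collage systems.
Graphs with arcs at many scales appear in the work on maximum acyclic subgraph~\cite{CMM07,GHMRC11}.
In~\cite{SF26,BGJLTZ26}, the strings arise from a sequence of substitutions, and their good order is easy to recover.
Our strings are defined by cyclic prefix and suffix equations, so that a good order exists only if the input graph has one.

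\section{Preliminaries}

\subsection{Basic Notations}

We write $[i,j)$ for $\{i,\dots,j-1\}$ and $\lg$ for the binary logarithm.
Strings are indexed from $0$.
For an interval $u$, the string $R[u]$ consists of the letters of $R$ at the positions in $u$.

\subsection{Lempel--Ziv Factorization and Other Compression Methods}

Each phrase of the \emph{LZ factorization} of $T$ is the longest prefix of the unparsed text that also starts at an earlier position, or a single letter if that prefix is empty.
The number $z(T)$ of phrases is minimum among all factorizations into single letters and previously occurring strings.

\paragraph*{Dictionaries and Orders}
Let $z(T\mid S)$ be the minimum number of single letters and substrings of $S$ whose concatenation is $T$.
We define $\zdic$ and $\zrel$ as in Table~\ref{tab:results}.
For a list $\calD$ of $N$ strings, called \emph{documents}, $\zord(\calD)$ is the minimum of $z$ over their $N!$ concatenations.
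The compression ratio of a list is that of its concatenation in the given order.

\paragraph*{Collage Systems}
A \emph{collage system} of size $s$ defines strings $X_1,\dots,X_s$ in turn.
Each $X_i$ is a letter, a concatenation $X_jX_k$, a power $X_j^r$, or a substring of $X_j$, where $j,k<i$.
It derives $X_s$, and $c(T)$ is the minimum size of a system deriving $T$.

The \emph{frame} of a concatenation rule is the string $X_jX_k$, with a \emph{junction} between its two factors.
The frame of a power rule is the two-sided infinite repetition of $X_j$, with a junction between two fixed adjacent copies.
If a string of length at least two occurs in $X_i$ and in no earlier $X_j$, then rule $i$ is a concatenation or a power, and the string has an occurrence across the junction of its frame.

There is a constant $\beta\geq1$ such that the LZ factorization can be converted into a collage system of size at most $\beta z(T)$~\cite{NOP21}.
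If $T$ is any concatenation of a list $\calD$ of $N$ documents, then
\begin{equation}\label{eq:relations}
\begin{gathered}
c(T)\leq\beta\zdic(T)+1,\qquad \zdic(T)\leq\zrel(T)\leq z(T)+1,\\
\zrel(T)\leq\zord(\calD)+N.
\end{gathered}
\end{equation}
The first bound truncates $ST$ to $T$, and the second concatenates two factorizations.
The other two use $T$ and the best concatenation of $\calD$ as references.

The next bound is essentially known~\cite{KNP23}.
We include a proof in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:upper}
Every nonempty string satisfies $z(T)\in O(c(T)\log\rho(T))$.
Hence the LZ factorization gives an $O(\log\rho)$-approximation for $c$, $\zdic$, and $\zrel$, and also for $\zord$ on lists with $\zord\geq N$.
\end{theorem}

\subsection{Acyclic Subgraphs}

Our graphs are directed multigraphs without loops or isolated vertices.
Given a linear order on the vertices, an arc is \emph{forward} if its tail precedes its head, and \emph{backward} otherwise.

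\begin{theorem}[Guruswami et al.~\cite{GHMRC11}]\label{thm:mas}
Assume the UGC of Khot~\cite{Khot02}.
For every constant $\varepsilon>0$, it is NP-hard to distinguish graphs in which some order makes at least a $1-\varepsilon$ fraction of the arcs forward from graphs in which no order makes more than a $1/2+\varepsilon$ fraction forward.
\end{theorem}

Weights in the original statement can be rounded to polynomial multiplicities, with an arbitrarily small change in $\varepsilon$.

A graph is \emph{balanced} if the indegree of each vertex equals its outdegree.
It is \emph{far from acyclic} if every order makes at least a third of its arcs backward.
For a balanced graph with $m$ arcs, let $\pi(v)$ be the outdegree of $v$ divided by $m$.
Both endpoints of a uniformly random arc have distribution $\pi$.

A compressor may follow a chain of similar strings in either direction.
We therefore need to know that a random walk often changes direction.

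\begin{lemma}[Turning lemma]\label{lem:turn}
Let $H$ be balanced and far from acyclic, and fix an order on its vertices.
Let $f(v)$ be the fraction of arcs entering $v$ that are forward, and let $b(v)$ be the fraction of arcs leaving $v$ that are backward.
Then $\sum_v\pi(v)f(v)b(v)\geq1/18$.
\end{lemma}
\begin{proof}
Let $P=\E_\pi[fb]$ and $\varphi=fb+(1-f)(1-b)$.
Since $\E_\pi f+\E_\pi b=1$, we have $\E_\pi\varphi=2P$.
Call $v$ positive if $f(v)\geq1/2$, and negative otherwise.
A backward arc \emph{disagrees} with a positive endpoint, and a forward arc disagrees with a negative endpoint.

At a positive vertex, the fractions of entering and leaving arcs that disagree with it are $1-f\leq\varphi$ and $b\leq2\varphi$.
At a negative vertex, they are $f\leq\varphi$ and $1-b\leq2\varphi$.
Thus all but a $6P$ fraction of the arcs are forward arcs between positive vertices or backward arcs between negative vertices.
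Listing the positive vertices in the given order and then the negative vertices in reverse order makes all these arcs forward.
Hence $6P\geq1/3$.
\end{proof}

\section{Construction and Proof Overview}

We fix the absolute constants
\[
\theta=1/100,\qquad \eta=10^{-17},\qquad k=10^{18},\qquad K=k^2/\theta.
\]
They satisfy $K-2k\geq1024/\eta^2$.
Let $G\geq1$ be an integer, let $D=K^G$, and let $H=(V,E)$ be a balanced graph with $m$ arcs.

In the construction and its analysis, $G$ is fixed and $m$ tends to infinity, and constants in error terms may depend on $G$.
We may assume that $m$ is sufficiently large, since all arcs can be duplicated.

\subsection{String Construction}

\paragraph*{States and Rows}
A \emph{state} is a tuple $x=(x_0,\dots,x_G)\in V^{G+1}$, and we put $\pi(x)=\prod_i\pi(x_i)$.
A \emph{step} consists of a \emph{level} $h\in\{0,\dots,G\}$ and arcs $e_0,\dots,e_G,e'_0,\dots,e'_G\in E$.
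Its source and target are the states given by
\[
\src_i=\tail(e_i),\qquad
\tgt_i=\begin{cases}
\tail(e'_i)&(i<h),\\
\head(e_h)&(i=h),\\
\tail(e_i)&(i>h).
\end{cases}
\]
A uniformly random step of level $h$ thus moves coordinate $h$ along a random arc, resamples the lower coordinates from $\pi$, and keeps the higher ones.
Its source and its target both have distribution $\pi$.

Set $s_0=1$, $s_j=\theta K^{-j}$ for $1\leq j\leq G$, and $s_{G+1}=0$.
Let $q_h=s_h-s_{h+1}$ and $W=2m^{7(G+1)}$.
The set $\Omega$ of \emph{rows} contains $100DWq_h$ copies of each step of level $h$.
Its size is $N=100DWm^{2(G+1)}$.
Let $\Omega_x$ be the set of rows with source $x$.
Its size $N\pi(x)$ is a positive multiple of $W$, and equally many rows have target $x$.

\paragraph*{Random Choices}
We make the following choices uniformly at random.
\begin{enumerate}
\item A permutation $A$ of $\Omega$ with $\src(A\omega)=\tgt(\omega)$ for every $\omega$.
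\item Independently of $A$, a perfect matching on each $\Omega_x$. We write $\mu\omega$ for the partner of $\omega$.
\item Independently for each matched pair, a \emph{cut} $p(\omega)=p(\mu\omega)\in[0,D)$.
\end{enumerate}

\paragraph*{Documents}
We use the rows themselves as letters, together with letters $\#_0,\dots,\#_{D-1}$.
For each row $\omega$, we define a string $R_\omega$ of length $D$ by
\begin{equation}\label{eq:rows}
R_\omega[i]=\begin{cases}
R_{A^{-1}\omega}[i]&(i<p(\omega)),\\
\omega&(i=p(\omega)),\\
R_{A^{-1}\mu\omega}[i]&(i>p(\omega)).
\end{cases}
\end{equation}
If this recursion never reaches a row with cut $i$, we put $R_\omega[i]=\#_i$; equation~\eqref{eq:rows} still holds.
We call $A^{-1}\omega$ and $A^{-1}\mu\omega$ the \emph{parents} of $\omega$, and we call the positions $i$ \emph{columns}.
Each letter occurs in only one column.

Let $w=\lceil\frac12\lg(N+D)\rceil$.
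We give each letter a distinct label $b_1\cdots b_{2w}\in\{0,1\}^{2w}$ and the codeword
\[
\mathtt{11}\;\mathtt{0}b_1\;\mathtt{0}b_2\cdots\mathtt{0}b_{2w}\;\mathtt{0}.
\]
Let $\enc$ replace every letter by its codeword.
The output is the list $\calD$ of the $N$ binary documents $\enc(R_\omega)$, in any order.
For fixed $G$, it is constructed in polynomial time.

\subsection{Overview of the Proof}

Given its parents, a document costs a constant number of phrases.
If $H$ is almost acyclic, sorting the rows by their states puts almost every document after its parents.
This gives the upper bound in Section~\ref{sec:yes}.

For the lower bound, we assign to each substring the time at which a collage system first produces it.
We consider intervals of columns at $G$ scales.
The birth lemma (Lemma~\ref{lem:birth}) charges a separate rule whenever the content of an interval appears strictly after both its left and right parts.
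These charges add up over all scales.
Where there is no charge, the times must increase in one direction along a chain of related rows (Lemma~\ref{lem:mono}).

At scale $j$, these chains follow a random walk on $H$ in coordinate $j$.
The higher coordinates rarely move, and the lower ones are resampled whenever coordinate $j$ moves.
We order the values of $(x_j,\dots,x_G)$ by median time and apply the turning lemma to find many places where the times fail to increase in either direction.
The random matching allows a union bound over all ways of choosing the times (Lemma~\ref{lem:peaks}).
Each scale then costs a fixed fraction of $N$ rules.

\subsection{Basic Properties and Common Lemmas}

A codeword ends in $\mathtt0$ and contains $\mathtt{11}$ only at its beginning.
This gives our first property.

\begin{property}\label{pro:code}
In any binary string, two overlapping occurrences of codewords coincide.
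\end{property}

For $0\leq g\leq D$, the \emph{line} at $g$ is the permutation of $\Omega$ defined by
\[
L_g(\omega)=\begin{cases}A\omega&(p(A\omega)\geq g),\\ \mu A\omega&(p(A\omega)<g).\end{cases}
\]
Equation~\eqref{eq:rows} describes how the strings change along a line.

\begin{property}\label{pro:line}
Let $\gamma=L_g(\omega)$.
If $p(\gamma)\geq g$, then $R_\gamma$ and $R_\omega$ agree in all columns before $p(\gamma)$.
Otherwise, they agree in all columns after $p(\gamma)$.
\end{property}

For $1\leq j\leq G$, we divide $[0,D)$ into $K^{j-1}$ equal intervals, called the \emph{nodes} of scale $j$.
We divide each node $u$ further into $K$ equal \emph{strips} $[g_{a-1},g_a)$, where $1\leq a\leq K$.
A \emph{block} at $u$ is a string $R_\omega[u]$.
For $0<a<K$, its \emph{parts} at $g_a$ are its restrictions to $[g_0,g_a)$ and $[g_a,g_K)$.
Equal strings count as the same block.

Consider a collage system $X_1,\dots,X_s$ such that $X_s$ contains every document.
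For a nonempty substring $B$ of some $R_\omega$, its \emph{time} $\tau(B)$ is the least $i$ for which $\enc(B)$ occurs in $X_i$.
Taking a substring cannot increase the time.
A block is a \emph{birth} if, for some $0<a<K$, its time exceeds the times of both its parts at $g_a$.

\begin{lemma}[Birth lemma]\label{lem:birth}
Distinct blocks at the same node have distinct times.
Moreover, the total number of births over all nodes is at most $s$.
\end{lemma}
\begin{proof}
Let $B$ and $B'$ be blocks at nodes $u$ and $u'$ with the same time $i$.
Both encodings occur across the junction in the frame of rule $i$.
By Property~\ref{pro:code}, they use the same occurrence of a codeword to cover the bit just before the junction.
This codeword determines a column.
Hence $u$ and $u'$ intersect, and $B$ and $B'$ agree on $u\cap u'$.
If $u=u'$, then $B=B'$.

Otherwise, one of the nodes, say $u$, lies within a single strip of the other.
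For every boundary between strips of $u'$, one of the two parts of $B'$ then contains $B$ and has time at least $i$.
So $B'$ is not a birth.
Distinct births therefore have distinct times.
\end{proof}

\section{Compressing the Documents in a Good Order}\label{sec:yes}

We first check the compression ratio of the construction.

\begin{lemma}\label{lem:ratio}
Every concatenation $T$ of $\calD$ satisfies $z(T)\geq N$ and $\rho(T)\leq4D$.
\end{lemma}
\begin{proof}
The codeword of every row occurs in $T$, and its leftmost occurrence has a phrase boundary in its interior.
These occurrences are disjoint by Property~\ref{pro:code}, so $z(T)\geq N$.
Since $|T|=ND(4w+3)$ and $4w+3\leq3\lg(2N)$, we get $\rho(T)\leq2+3D\leq4D$.
\end{proof}

\begin{theorem}\label{thm:yes}
If some order on $V$ makes at most $m/D$ arcs backward, then $\zord(\calD)\leq9N$ for every outcome of the random choices.
\end{theorem}
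\begin{proof}
Order the states lexicographically, with coordinate $G$ most significant, and sort the rows by source.
Call a row of level $h$ backward if its arc $e_h$ is backward.
There are at most $N/D$ such rows, and the source of every other row strictly precedes its target.
Both parents of $\omega$ have target $\src(\omega)$, so a parent that is not backward precedes $\omega$.
Each row is a parent of two rows.
Hence all but $2N/D$ rows come after both their parents.

For a row that comes after both parents, we use at most two copied phrases and one codeword, as in~\eqref{eq:rows}.
For each other row, we use $D$ codewords.
This leaves at most $3N$ codewords to be factorized.

Split each of them after the bit $b_w$.
There are at most $2^{w+1}$ distinct halves.
We spell out a half bit by bit on its first use and copy it afterwards.
The total is at most $2N+6N+O(\sqrt N\log N)\leq9N$ phrases.
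\end{proof}

\section{A Lower Bound for All Collage Systems}\label{sec:no}

In this section, we prove the other half of the gap.

\begin{theorem}\label{thm:no}
Let $\alpha=\eta/(6K)$.
If $H$ is far from acyclic, then with probability $1-o(1)$, every string $U$ containing all documents of $\calD$ satisfies $c(U)\geq\alpha GN$.
\end{theorem}

The definitions below refer to a fixed node $u$ of scale $j$, with strip boundaries $g_0,\dots,g_K$.
Let $\zeta=K^{-j}$ and $M=\zeta N$.
Thus $M$ is the expected number of rows whose cut lies in a given strip.
We abbreviate $L_{g_a}$ to $L^a$, and we call the strips $k+1,\dots,K-k$ the \emph{middle strips}.

\subsection{Times along a Line}

A row is \emph{active} if its cut lies in $u$.
It is a \emph{mark} if its cut lies in the first $k$ strips and the next active row on $L^k$ has its cut in the last $k$ strips.
The lines $L^0,\dots,L^K$ from a given row coincide until they reach an active pair.
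Since partners have the same cut, any of these lines defines the same marks.

Call a row $\omega$ \emph{ambiguous} if there is a row $\gamma\neq\omega$ such that the letter $\gamma$ occurs in $R_\omega$ and the letter $\omega$ occurs in $R_\gamma$.
The block of an active row contains that row as a letter.
Hence two distinct active rows with equal blocks are both ambiguous.

\begin{lemma}\label{lem:mono}
Fix a collage system whose output contains all documents, and let $k\leq a\leq K-k$.
Let $\gamma_0,\dots,\gamma_e$ be distinct rows that are consecutive among the active rows on $L^a$, and put $B_i=R_{\gamma_i}[u]$.
Suppose that $\gamma_d$ is a mark, where $0<d<e$, and that $\tau(B_0)\leq\tau(B_d)$ and $\tau(B_e)\leq\tau(B_d)$.
Then some $\gamma_i$ is ambiguous or some $B_i$ is a birth.
\end{lemma}
\begin{proof}
Suppose not.
The blocks are then distinct, and so are their times by Lemma~\ref{lem:birth}.
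Each block has the same time as one of its parts at $g_a$.

By Property~\ref{pro:line}, an inactive row has the same block at $u$ as its predecessor on $L^a$.
Furthermore, $B_{i-1}$ and $B_i$ share their left part if $p(\gamma_i)\geq g_a$, and their right part otherwise.
Since $\gamma_d$ is a mark, $B_d$ shares its right part with $B_{d-1}$ and its left part with $B_{d+1}$.

Suppose that the left part of $B_d$ has time $\tau(B_d)$.
We show by induction on $i>d$ that $\tau(B_i)>\tau(B_d)$ and that both parts of $B_i$ have times in $\{\tau(B_d),\dots,\tau(B_i)\}$.
The part that $B_i$ shares with $B_{i-1}$ has time $\tau(B_{i'})$ for some $d\leq i'<i$.
For $i=d+1$ this is our assumption, and otherwise it is the induction hypothesis.
The times of the blocks are distinct, so $\tau(B_i)>\tau(B_{i'})\geq\tau(B_d)$.
The other part of $B_i$ must therefore have time $\tau(B_i)$, which completes the induction.
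Taking $i=e$ gives a contradiction.

If the right part of $B_d$ has time $\tau(B_d)$, the same induction in the opposite direction gives $\tau(B_0)>\tau(B_d)$, again a contradiction.
\end{proof}

\subsection{Segments}

The \emph{cloud} of a state $x$ is $[x]=(x_j,\dots,x_G)$, and the cloud of a row is that of its source.
We extend $\pi$ to clouds as a product.
Let $Q(X,Y)$ be the probability that cloud $X$ becomes $Y$ when coordinate $j$ moves along a uniformly random outgoing arc.
A row is \emph{slow} if its level is at least $j$.
Only a slow row can have its source and target in different clouds.

Fix a middle strip $a$, and let $Z_a$ be the set of rows whose cut lies in it.
For $\gamma\in Z_a$, let $\nu(\gamma)$ be the next row of $Z_a$ on $L^{a-1}$.
The \emph{segment} of $\gamma$ consists of the rows on $L^{a-1}$ from $\gamma$ up to, but not including, this next visit to $Z_a$.
We call $\nu(\gamma)$ its \emph{exit} and say that it runs from $\src(\gamma)$ to $\src(\nu(\gamma))$.
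The segments are disjoint, and a segment is determined by either its first row or its exit.

The permutations $L^{a-1}$ and $L^a$ differ only when they enter $Z_a$.
On $L^a$, the segment of $\gamma$ is followed by the segment of $\mu\nu(\gamma)$.
Thus the matching on $Z_a$ reconnects the segments at random.

We use two kinds of segments.
A \emph{link} has exactly one slow row, and this row has level $j$.
A \emph{carrier} has no slow row, has exactly one mark, and has an exit different from its first row.
A carrier stays within one cloud.
A link changes the cloud because $H$ has no loops, so its exit also differs from its first row.

We call the strip $a$ \emph{typical} if the following hold for all states $x,y$ and all clouds $X$.
\begin{enumerate}
\item[(T1)] $M\pi(x)/2\leq|Z_a\cap\Omega_x|\leq2M\pi(x)$.
\item[(T2)] The number of links from $x$ to $y$ is at least
$\frac{\theta M}{6}\,\pi(x)\pi(y)\,Q([x],[y])/\pi([y])$.
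\item[(T3)] The number of marks in $X$ lies between $\theta M\pi(X)/2$ and $2\theta M\pi(X)$, and at least $9/10$ of them lie on carriers.
\end{enumerate}

The next lemma follows from a second-moment calculation, given in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, all middle strips of all nodes are typical, and there are $o(N)$ ambiguous rows.
\end{lemma}

\subsection{Counting Peaks}

A \emph{labeling} at $u$ consists of a linear order $\prec$ on the clouds and a partition of the marks into \emph{low} and \emph{high} marks.
In each cloud, the numbers of low and high marks must differ by at most one.
A carrier inherits the label of its mark.

A \emph{peak} of strip $a$ is a sequence of five distinct segments $S_1,\dots,S_5$ that follow one another on $L^a$ and satisfy the following conditions.
\begin{enumerate}
\item[(P1)] $S_2$ and $S_4$ are links, $S_1$ and $S_5$ are low carriers, and $S_3$ is a high carrier.
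\item[(P2)] The clouds of $S_1$ and $S_5$ precede the cloud of $S_3$ under $\prec$.
\end{enumerate}

\begin{lemma}[Peak lemma]\label{lem:peaks}
Let $H$ be far from acyclic.
With probability $1-o(1)$, for every node and every labeling at that node, some middle strip has at least $\eta M$ peaks.
\end{lemma}
\begin{proof}
The number of nodes is constant, so we fix one.
We reveal the random choices in stages.
Let $\calF_k$ consist of $A$, the sets $Z_{k+1},\dots,Z_{K-k}$, and the partners and cuts of all rows outside these sets.
Let $\calF_a$ consist of $\calF_{a-1}$ and the matching on $Z_a$.

The marks, and hence the possible labelings, are determined by $\calF_k$.
The segments of strip $a$ and its typicality are determined by $\calF_{a-1}$.
For a given labeling, its peaks are determined by $\calF_a$.
Given $\calF_{a-1}$, the matchings on the sets $Z_a\cap\Omega_x$ are uniform and independent.

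Fix a labeling, and condition on an outcome of $\calF_{a-1}$ for which strip $a$ is typical.

\emph{Expectation.}
A \emph{candidate} is a tuple $(S_1,\dots,S_5)$ of segments satisfying (P1) and (P2) in which, for $1\leq i\leq4$, the segment $S_i$ ends at the state $y_i$ where $S_{i+1}$ starts.
Its \emph{weight} is $\prod_{i=1}^4|Z_a\cap\Omega_{y_i}|^{-1}$.

By (T3), each cloud $Y$ has at least $\theta M\pi(Y)/6$ low carriers and at least as many as $\theta M\pi(Y)/6$ high carriers.
Fix a high carrier $S_3$ in a cloud $X$.
For a low carrier $S_1$ in a cloud $Y$, conditions (T1) and (T2) show that the product of the first two factors of the weight, summed over $S_2$, is at least $\theta Q(Y,X)/(24M\pi(X))$.
Summing also over $S_1$ gives at least
\[
\frac{\theta^2}{144}\,f(X),\qquad\text{where}\quad f(X)=\sum_{Y\prec X}\frac{\pi(Y)Q(Y,X)}{\pi(X)}.
\]
For a low carrier $S_5$ in $Y$, the product of the last two factors, summed over $S_4$, is at least $\theta Q(X,Y)/(24M\pi(Y))$.
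Summing also over $S_5$ gives at least
\[
\frac{\theta^2}{144}\,b(X),\qquad\text{where}\quad b(X)=\sum_{Y\prec X}Q(X,Y).
\]
For each fixed value of $(x_{j+1},\dots,x_G)$, the order $\prec$ induces an order on $V$, and $f$ and $b$ are the functions of Lemma~\ref{lem:turn}.
The total weight of the candidates is therefore at least
\[
\frac{\theta M}{6}\left(\frac{\theta^2}{144}\right)^{2}\sum_X\pi(X)f(X)b(X)
\;\geq\;\frac{\theta^5M}{6\cdot144^2\cdot18}\;>\;4\eta M.
\]

Consider the exits of $S_1,\dots,S_4$ and the first rows of $S_2,\dots,S_5$.
Call a candidate degenerate if two of these eight rows coincide or if $S_1=S_5$.
The exit of a link or a carrier differs from its own first row, so in a degenerate candidate one of the five entries determines another.
There are thus $O(M^4)$ degenerate candidates.
By (T1), each has weight at most $(2m^{G+1}/M)^4$, so their total weight is $O(m^{4(G+1)})=o(M)$.

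Any other candidate is a peak if the matching contains four prescribed disjoint pairs.
The probability of this event is at least the weight of the candidate.
Hence the expected number of peaks is at least $2\eta M$.

\emph{Concentration.}
A \emph{switch} replaces two matched pairs in one set $Z_a\cap\Omega_x$ by two other pairs on the same four rows.
It changes the successors of four segments.
Each adjacency between segments belongs to at most four peaks, so a switch changes the number of peaks by at most $16$.

Reveal the at most $M$ pairs one at a time, always exposing the partner of the first unmatched row.
The completions of any two possible answers are in bijection through a single switch.
The resulting martingale therefore has differences at most $16$; this is the usual argument for random pairings~\cite{Wormald99}.
Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\Pr[\text{strip $a$ has fewer than $\eta M$ peaks}\mid\calF_{a-1}]\leq e^{-\eta^2M/512}.
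\end{equation}

\emph{Union bound.}
Condition on $\calF_k$ and apply~\eqref{eq:azuma} to the middle strips in turn.
For a fixed labeling, the probability that all of them are typical and have fewer than $\eta M$ peaks is at most $e^{-(K-2k)\eta^2M/512}\leq e^{-2M}$.
If there are more than $2\theta M$ marks, no strip is typical.
Otherwise, there are at most $2^{2\theta M}(m^{G+1})!\leq e^M$ labelings.
A union bound and Lemma~\ref{lem:typical} complete the proof.
\end{proof}

\subsection{Summing over the Scales}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Assume the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:peaks}, and take any collage system deriving $U$.
Fix a node $u$, and give each mark $\omega$ the time $\tau(R_\omega[u])$.
In each cloud $X$, sort the marks by time, label the first half low and the rest high, and let $t_X$ be the largest time of a low mark.
Order the clouds by $t_X$, breaking ties arbitrarily.

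For this labeling, some middle strip has at least $\eta M$ peaks.
Let the middle mark of a peak lie in cloud $X$, and let one of its outer marks lie in cloud $Y$.
The outer mark has time at most $t_Y\leq t_X$, while the middle mark has time at least $t_X$.
By Lemma~\ref{lem:mono}, the peak contains an active row that is ambiguous or whose block is a birth.

A row belongs to at most five peaks of this strip.
Only $o(N)$ rows are ambiguous, and the other active rows have distinct blocks.
Hence there are at least $\eta M/5-o(N)$ births at $u$.
Summing over all nodes and applying Lemma~\ref{lem:birth}, we obtain
\[
c(U)\;\geq\;\sum_{j=1}^{G}K^{j-1}\cdot\frac{\eta K^{-j}N}{5}-o(N)
\;=\;\frac{\eta GN}{5K}-o(N)\;\geq\;\alpha GN.\qedhere
\]
\end{proof}

\section{Optimality of the LZ Factorization}

An algorithm \emph{approximates} an objective $F$ within a factor $\lambda$ if it outputs a number between $F$ and $\lambda F$.
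Any algorithm that constructs a $\lambda$-approximate solution does so.

\begin{theorem}[Tight Inapproximability]\label{thm:main}
Assume the UGC and $\mathsf{NP}\neq\mathsf{ZPP}$.
There are absolute constants $\kappa>0$ and $r_0$ such that, for every constant $r\geq r_0$, no polynomial-time algorithm approximates any of $c$, $\zdic$, $\zrel$, and $\zord$ within a factor of $\kappa\lg r$ on binary inputs of compression ratio at most $r$.
For $\zord$, this holds even on lists of $N$ documents with $\zord\geq N$.
\end{theorem}
\begin{proof}
Let $G=\lfloor\log_K(r/4)\rfloor$, $D=K^G$, and $\varepsilon=1/(3D)$.
Take an instance of Theorem~\ref{thm:mas} with $m_0$ arcs.
We call it a yes-instance in the almost acyclic case and a no-instance in the other case.

We first balance the graph.
Let $V^+$ be the set of vertices whose outdegree exceeds their indegree, and let $\Delta$ be their total excess.
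Put $V^+$ before the other vertices, and order each of the two sets so that at least half of its internal arcs are forward.
This makes at least $(m_0+\Delta)/2$ arcs forward.
If $\Delta>2\varepsilon m_0$, the graph is therefore a yes-instance, and we replace it by a directed cycle of length $D$.
Otherwise, we balance it by adding $\Delta$ arcs from vertices with excess indegree to vertices of $V^+$.

Let $H$ be the resulting graph.
For a yes-instance, some order makes at most a $3\varepsilon=1/D$ fraction of its arcs backward.
For a no-instance, every order makes at most a $1/2+3\varepsilon\leq2/3$ fraction forward, so $H$ is far from acyclic.

Construct $\calD$ from $H$, and let $T$ be its concatenation.
By Lemma~\ref{lem:ratio}, we have $\rho(T)\leq r$ and $\zord(\calD)\geq N$.
For a yes-instance, Theorem~\ref{thm:yes} and~\eqref{eq:relations} show that all four objectives are at most $11\beta N$.
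For a no-instance, we apply Theorem~\ref{thm:no} to $T$, to every string $ST$, and to every concatenation of $\calD$.
Since $c\leq\beta z$ and $\zdic\leq\zrel$, all four objectives are at least $\alpha GN/\beta$ with probability $1-o(1)$.

The ratio of these bounds is $\alpha G/(11\beta^2)$, which exceeds $\kappa\lg r$ for suitable absolute constants $\kappa$ and $r_0$.
An approximation within $\kappa\lg r$ would thus give a test that accepts every yes-instance and rejects every no-instance with probability at least $1/2$.
This implies $\mathsf{NP}\subseteq\mathsf{coRP}$, and hence $\mathsf{NP}=\mathsf{ZPP}$.
\end{proof}

The same reduction excludes randomized approximation algorithms unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
Together with Theorem~\ref{thm:upper}, it gives all the bounds in Table~\ref{tab:results}.

\section*{AI Usage Disclosure}
The results and text of this paper were produced by an AI model, Anthropic's Claude.
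The proofs have not been refereed or formally verified.

\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $n=|T|$, $z=z(T)$, and $c=c(T)$.
At most $\ell-1$ strings of length $\ell$ cross a given junction, and each letter needs a rule.
So $T$ has at most $c\ell$ distinct substrings of length $\ell$.
Every LZ phrase other than the last, extended by the next letter, is a leftmost occurrence.

Consider the phrases with length in $[\ell,2\ell)$.
For such a phrase starting at $i$, take the windows of length $3\ell$ that start at $i,i-1,\dots,i-\ell+1$.
For all but four of these phrases, the windows fit in $T$ and contain the extended phrase.
They are then leftmost occurrences at pairwise different positions, so they are distinct strings.
Hence there are at most $3c+4$ such phrases.

At most $z/4$ phrases are longer than $4n/z$.
The extended phrases are distinct, so at most $1+2z/\sigma^3\leq1+z/4$ phrases have length at most $\log_\sigma z-4$.
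The remaining phrases, of which there are at least $z/2-1$, have lengths between $(1+\log_\sigma z)/6$ and $4n/z$.
This range is covered by $O(\log\rho(T))$ intervals of the form $[\ell,2\ell)$.
Thus $z\in O(c\log\rho(T))$.
The other statements follow from $c\leq\beta z$ and~\eqref{eq:relations}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
\emph{Explorations.}
An \emph{exploration} starts at a uniformly random row and moves along lines, revealing the random choices only when it needs them.
A forward move from $\omega$ reveals $A\omega$.
A backward move reveals $A^{-1}\omega$ or $A^{-1}\mu\omega$, according to the cut of $\omega$.
For the starting row and for each row revealed in this way, we also reveal its partner and their cut.

As long as no row has been drawn twice, each new cut is uniform and independent of the past.
Each new row is uniform among the rows with a prescribed source or target, after some previously drawn rows have been excluded.
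In the \emph{ideal} exploration, we exclude no rows and always draw a fresh cut.

Each class from which we draw has at least $W$ rows.
We can therefore couple the two explorations so that the probability of a first disagreement or repeated row at move $t$ is $O(t/W)$.
Our explorations have at most four phases.
In the ideal exploration, a phase ends at each move with probability at least $1/D$, so the number of moves has second moment $O(D^2)$.
The coupling thus succeeds, with no repeated row, with probability $1-O(1/W)$.
The same holds for two explorations from independent starting rows, whose ideal versions are independent.

Along an ideal line, the cuts are independent and uniform, and the levels are independent with distribution $(q_h)$.
These two sequences are independent of each other and of the source of the starting row.
For backward moves, this uses the fact that the target of a random step of any fixed level has distribution $\pi$.

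\emph{Ideal probabilities.}
Fix a node of scale $j$ and a middle strip $a$.
Each count in (T1)--(T3) is the number of rows with a property that is decided by exploring $L^{a-1}$ in both directions until $Z_a$ is met or the line closes.
We compute the probabilities of these properties in the ideal exploration.

A row lies in $Z_a\cap\Omega_x$ with probability $\zeta\pi(x)$.
Its segment has $t$ rows with probability $\zeta(1-\zeta)^{t-1}$.
Since $s_j=\theta\zeta$ and $q_j\geq s_j/2$, the segment is a link with probability
\[
\sum_{t\geq1}\zeta(1-\zeta)^{t-1}\,t\,q_j(1-s_j)^{t-1}
=\frac{\zeta q_j}{\bigl(1-(1-\zeta)(1-s_j)\bigr)^2}
\geq\frac{\theta}{2(1+\theta)^2}\geq\frac\theta3.
\]
The slow row of a link moves the cloud according to $Q$ and resamples all lower coordinates from $\pi$.
The subsequent rows keep the cloud and preserve the distribution of the lower coordinates.
A link from $x$ therefore ends at $y$ with probability $Q([x],[y])\,\pi(y)/\pi([y])$.

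Each active row has its cut in a uniformly random strip.
So a row is a mark in cloud $X$ with probability $k\zeta\cdot(k/K)\cdot\pi(X)=\theta\zeta\pi(X)$.
Condition on this event, and number the active rows on the line by integers, giving this mark the number $0$.
Rows $1$ and $-1$ cannot be marks.
For $|t|\geq2$, row $t$ is a mark in the same segment with probability $(k/K)^2(1-1/K)^{|t|-2}$.
These probabilities sum to $2\theta$.

Under the same conditioning, the expected length of the segment is at most $2/\zeta+1/(K\zeta)\leq3/\zeta$.
It thus contains a slow row with probability at most $3\theta$.
Its exit is a different draw from its first row.
Hence the mark lies on a carrier with probability at least $1-5\theta=19/20$.

\emph{Concentration.}
Let $C$ be one of these counts, and let $P$ be its ideal probability.
Applying the coupling to one and to two starting rows gives $\E[(C/N-P)^2]=O(1/W)$.
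Every nonzero $P$ above is at least a positive constant times $m^{-2(G+1)}$.
The case $P=0$ occurs only in (T2), where the condition is then trivial.
By Chebyshev's inequality,
\[
\Pr\bigl[\,|C-NP|>NP/100\,\bigr]=O\bigl(m^{4(G+1)}/W\bigr).
\]
There are $O(m^{2(G+1)})$ counts over all nodes and strips, and $W=2m^{7(G+1)}$.
With probability $1-o(1)$, all counts with $P>0$ are therefore within one percent of $NP$.
This implies (T1)--(T3).

\emph{Ambiguous rows.}
Fix a column $i$, and start at a random row $\omega$.
If $p(\omega)\neq i$, follow $L_i$ backward to the first row $\gamma$ with cut $i$, if one exists.
By~\eqref{eq:rows}, we have $R_\omega[i]=\gamma$.
Then follow $L_{p(\omega)}$ backward from $\gamma$ to the first row with cut $p(\omega)$.
The letter $\omega$ occurs in $R_\gamma$ only if this row is $\omega$.
In that case the exploration has repeated a row, which has probability $O(1/W)$.

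Summing over the $D$ columns, the expected number of ambiguous rows is $O(N/W)$.
By Markov's inequality, there are at most $N/\sqrt W=o(N)$ of them with probability $1-o(1)$.
\end{proof}

\end{document}
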